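\documentclass{amsart}
\usepackage{amssymb}
\numberwithin{equation}{section}
\newtheorem{Thm}{Theorem}[section]
\newtheorem{Cor}[Thm]{Corollary}
\newtheorem{Lemma}[Thm]{Lemma}
\newtheorem{Prop}[Thm]{Proposition}
\theoremstyle{definition}
\newtheorem{Def}[Thm]{Definition}
\newtheorem{Exa}[Thm]{Example}
\newcommand{\R}{\boldsymbol{R}}
\newcommand{\n}{\boldsymbol{n}}
\newcommand{\cL}{\mathcal L}
\newcommand{\cM}{\mathcal M}
\newcommand{\cP}{\mathcal P}
\newcommand{\dv}{\operatorname{div}}
\renewcommand{\phi}{\varphi}
\renewcommand{\epsilon}{\varepsilon}

\title[Type change in generic space-times]{Zero mean curvature hypersurfaces of mixed type in generic space-times}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We prove that, in each conformal class of smooth Lorentzian metrics on a manifold of dimension at least four, a generic metric has no zero mean curvature hypersurface, however small, with a non-degenerate point of type change. So the known existence theorem for real analytic metrics fails for smooth ones. The bound on the dimension is sharp: we construct such surfaces at every point of every smooth Lorentzian $3$-manifold.
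\end{abstract}
\maketitle

\section{Introduction}

Let $S$ be a hypersurface in a Lorentzian manifold $(M^{n+1},g)$, and let $B$ be the determinant of its first fundamental form in local coordinates. A point of $S$ is space-like, time-like or light-like according as $B$ is positive, negative or zero there. A light-like point is {\it non-degenerate} if $dB\ne0$, and $S$ then changes type across $\{B=0\}$. We say that $S$ has {\it zero mean curvature} if its mean curvature vanishes wherever $B\ne0$. For a graph $t=f(u^1,\dots,u^n)$ in the Lorentz-Minkowski space $\R^{n+1}_1$, this means
\[
B\,\Delta f+\sum_{p,q}f_pf_qf_{pq}=0,\qquad B=1-|\nabla f|^2 .
\]
The equation is elliptic where $B>0$ and hyperbolic where $B<0$. Kobayashi's graph $f=u^1\tanh u^2$ \cite{K} is a solution for each $n\ge2$, and all of its light-like points are non-degenerate.

In $\R^3_1$, non-degenerate type change is completely described by the work of Gu \cite{G} and Klyachin \cite{Kl}: the surface is given by an explicit formula in terms of a real analytic null curve (see also \cite{F}). Honda, Koiso, Kokubu, Umehara and Yamada \cite{HKKUY} studied type change with bounded mean curvature in real analytic Lorentzian $3$-manifolds. Umehara and Yamada \cite[Section~2]{UY} then showed that a real analytic Lorentzian manifold of any dimension contains, at each point, an infinite-dimensional family of germs of zero mean curvature hypersurfaces with non-degenerate light-like points. Their proof uses the Cauchy-Kovalevski theorem.

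A space-time is in general only smooth, and a change of type is a local matter. One would therefore expect analyticity to be a technical assumption, and it is natural to ask:
\begin{itemize}
\item[(a)] {\it Does every smooth space-time of dimension at least four contain a zero mean curvature hypersurface with a non-degenerate light-like point?}
\item[(b)] {\it Does every smooth space-time of dimension three contain one?}
\end{itemize}
As far as we know, neither question has been answered before. The answer to (a) is negative, and the failure is generic:

\begin{Thm}\label{thm:main}
Let $(M,g)$ be a $C^\infty$ Lorentzian manifold of dimension $n+1\ge4$. Then there is a residual subset $\mathcal G$ of $C^\infty(M)$ with the following property: if $\phi\in\mathcal G$, then no $C^4$ hypersurface of zero mean curvature in $(M,e^{2\phi}g)$ has a non-degenerate light-like point.
\end{Thm}

Here $C^\infty(M)$ may carry the compact-open or the Whitney $C^\infty$ topology, and $\mathcal G$ is dense in both. The statement is local, so it excludes arbitrarily small hypersurfaces, at all points and in all directions at once. In particular, an arbitrarily small conformal change of $\R^4_1$ destroys every non-degenerate type change, although it does not move the light cones. No condition on the curvature and finitely many of its derivatives at a point can explain this, since every finite jet is the jet of an analytic metric. The theorem is proved in Section~\ref{sec:obs}. It does not exclude type change at degenerate light-like points (cf.\ Corollary~\ref{cor:line}).

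The answer to (b), however, is affirmative:

\begin{Thm}\label{thm:three}
Let $(M^3,g)$ be a $C^\infty$ Lorentzian $3$-manifold, and $L$ a light-like vector at a point $o$. Then there is a $C^\infty$ surface of zero mean curvature which is tangent to $L$ and has a non-degenerate light-like point at $o$.
\end{Thm}

The proof is in Section~\ref{sec:three}. The difference between the two cases can be seen from the linearized equation, whose model at a non-degenerate light-like point is
\begin{equation}\label{eq:model}
\partial_y^2+x(\partial_x^2+\Delta_z)-\tfrac12\partial_x,\qquad z\in\R^{n-2}.
\end{equation}
If $n\ge3$, a solution can oscillate in $z$. For such a mode, the solution which is regular at $x=0$ generally grows on both sides of $x=0$. One free constant cannot then cancel the growth of a forced solution on both sides. To use this for a non-linear equation whose light-like set is unknown, we prove an energy inequality on small lens-shaped domains (Section~\ref{sec:energy}).

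Several ideas come from elsewhere. The use of Baire's theorem follows Lewy \cite{L}, and testing against approximate solutions of the adjoint equation follows H\"ormander \cite{H}. The energy inequality is a multiplier estimate in the manner of Friedrichs \cite{Fr}. It improves with each differentiation, as do the radial point estimates in Vasy \cite{V}. For $n=2$, \eqref{eq:model} is a Keldysh operator; see Galkowski and Zworski \cite{GZ} for the analytic regularity of such operators. The gluing in Section~\ref{sec:three} is modeled on the formula in $\R^3_1$ presented in \cite{F}.

\section{The equation near a point of type change}\label{sec:eq}

We take a chart $(t,u)=(t,u^1,\dots,u^n)$ of $M$ which carries a unit time-like vector field $T$, and consider a graph $F(u)=(f(u),u)$. The symbols $\nabla$, $\Delta$, $\partial_p$ refer to the variables $u$, and repeated indices are summed. We set
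\[
\gamma_{pq}:=g(F_p,F_q),\qquad B:=\det(\gamma_{pq}),\qquad \vartheta:=dt-df .
\]
Let $a=(a^{pq})$ be the cofactor matrix of $(\gamma_{pq})$. We regard $a$ as a bilinear form on covectors, and write $a(\xi)$ for the vector $a(\xi,\cdot)$. The vector $\n$ which is $g$-dual to $\vartheta$ is normal to the graph, and $g(\n,\n)=B/\det g$. All of these are computed with $g$, and do not depend on $\phi$.

The volume of the graph with respect to $e^{2\phi}g$ is $\int e^{n\phi}|B|^{1/2}du$. Where $B\ne0$, its first variation is $\int\varrho A\,\delta f\,du$, with $\varrho:=e^{n\phi}|\det g|\,|B|^{-3/2}$ and
\[
A:=a^{pq}\,\vartheta(D_pF_q)-nB\,d\phi(\n).
\]
Here $D$ is the Levi-Civita connection of $g$. So, near a non-degenerate light-like point, the graph has zero mean curvature for $e^{2\phi}g$ if and only if
\begin{equation}\label{eq:A}
A=0 .
\end{equation}
Note that $A-a^{pq}f_{pq}$ is a smooth function of $(u,f,\nabla f)$.

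\begin{Lemma}\label{lem:X}
There are a vector $X$ and a positive definite form $e_0$, both smooth functions of $(u,f,\nabla f)$, such that $a=X\otimes X+Be_0$. At each zero of $B$, the vector $dF(X)$ is a non-zero multiple of $\n$. If \eqref{eq:A} holds, then $XB=0$ there.
\end{Lemma}

\begin{proof}
The metric $g+2T^\flat\otimes T^\flat$ is Riemannian. If $\bar\gamma$ is its pull-back and $\varpi:=\sqrt2\,F^*T^\flat$, then $\gamma=\bar\gamma-\varpi\otimes\varpi$. Taking norms and duals with respect to $\bar\gamma$, we have
\[
B=(1-|\varpi|^2)\det\bar\gamma,\qquad a=B\bar\gamma^{-1}+(\det\bar\gamma)\,\varpi^\sharp\otimes\varpi^\sharp .
\]
We set $e_0:=\bar\gamma^{-1}$ and $X:=(\det\bar\gamma)^{1/2}\varpi^\sharp$. Where $B=0$, we have $X\neq0$ and $\gamma(X,\cdot)=0$, so $dF(X)=\lambda\n$ with $\lambda\ne0$. Moreover,
\[
XB=X^pX^qX^l\partial_l\gamma_{pq}=2g\bigl(a^{pl}D_lF_p,dF(X)\bigr)=2\lambda A .\qedhere
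\]
\end{proof}

From now on, $f$ is a $C^4$ solution of \eqref{eq:A}, and $o$ is a non-degenerate light-like point. We take a $C^3$ hypersurface $\Pi$ through $o$ transversal to $X$. On $\Pi$ we take coordinates $(x,z)\in\R\times\R^{n-2}$ centered at $o$, where $x$ is a positive constant multiple of $B$. The flow of $X$ extends them to $C^3$ coordinates $(x,y,z)$ with $X=\partial_y$ and $\Pi=\{y=0\}$. By Lemma~\ref{lem:X}, the flow preserves $\{B=0\}$. Hence $B/x$ is a positive $C^2$ function, and
\begin{equation}\label{eq:a}
a=\partial_y\otimes\partial_y+x\,e,\qquad e:=(B/x)e_0>0,\qquad a(dx)=xV,\qquad V:=e(dx).
\end{equation}
We choose the constant multiple so that $e(dx,dx)=1$ at $o$. After a linear change of the variables $u$, in which we keep the function $B$ and the tensors $a$, $X$, $e$, we may assume that
\begin{equation}\label{eq:norm}
e^{pq}=\delta^{pq},\qquad dx=du^1,\qquad V=\partial_1\qquad\text{at $o$}.
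\end{equation}
By the {\it data} we mean $g$, the chart, a compact set containing the graph, upper bounds for $\|f\|_{C^4}$ and $\|\phi\|_{C^1}$, and lower bounds for $|dB(o)|$ and for the distance from $o$ to the boundary of the domain of $f$. We always choose $\Pi$ and $z$ so that the change of coordinates and its inverse have uniform $C^3$ bounds.

\begin{Lemma}\label{lem:L}
The operator $\cL v:=a^{pq}v_{pq}+(\partial A/\partial f_p)v_p$ can be written as
\begin{equation}\label{eq:L}
\cL v=\dv\bigl(a(dv)\bigr)-\tfrac32Vv+a(dJ,dv),
\end{equation}
where the divergence is taken in $(x,y,z)$, and $dJ$ is bounded in terms of the data.
\end{Lemma}

\begin{proof}
Up to a term of order zero, $\varrho\cL$ is the linearization of an Euler-Lagrange operator at a solution. So it is formally self-adjoint, that is, $\cL v=\varrho^{-1}\partial_p(\varrho a^{pq}v_q)$ where $B\ne0$. We write $\varrho\,du=|x|^{-3/2}\exp(J)\,dx\,dy\,dz$ and use $a(dx)=xV$.
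\end{proof}

Let $j\ge4$. For $l=(l_1,\dots,l_j)\in\{1,\dots,n\}^j$, let $\partial_l:=\partial_{l_1}\cdots\partial_{l_j}$, and let $l[i]$ be $l$ with $l_i$ omitted. For a function $\psi$, we set $\nabla^j\psi:=(\partial_l\psi)_l$ and
\[
(\cM_j\psi)_l:=\cL\partial_l\psi+\sum_{i=1}^j(\partial_{l_i}a^{pq})\,\partial_p\partial_q\partial_{l[i]}\psi .
\]
The coefficients of this linear operator are evaluated along $f$. Differentiating \eqref{eq:A} $j$ times, we get
\begin{equation}\label{eq:diff}
\cM_jf+R_j=0,
\end{equation}
where $R_j$ is a finite sum of smooth functions of $(u,f,\nabla f)$ times (possibly empty) products of the form
\begin{equation}\label{eq:prod}
\nabla^{j_1}f\cdots\nabla^{j_\iota}f,\qquad 2\le j_i\le j,\qquad \sum_i(j_i-1)\le j+1 .
\end{equation}

\section{An energy inequality along the set of type change}\label{sec:energy}

In this section, the positive constants $c$, $C$ and those in $O(\cdot)$ depend only on the data and on the integers $j$, $k$ below. Integrals are taken with respect to $dx\,dy\,dz$. For small $\delta>0$ and $0<r\le\delta^2$, we set
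\[
h:=\delta^2r\Bigl(1-\frac{y^2+|z|^2}{r}\Bigr)^2,\qquad
\Omega=\Omega(\delta,r):=\{y^2+|z|^2<r,\ |x|<h\},
\]
\[
s:=x/h,\qquad \rho:=h(1-s^2)^2 .
\]
Then $h\le\delta^2r$ and $|dh|\le4\delta\sqrt h$, and the second derivatives of $h$ in $(y,z)$ are $O(\delta^2)$. The function $\rho$, extended by zero, has Lipschitz constant at most $C$. For a covector $\xi$ on $\Omega$, we set
\[
|\xi|_h^2:=|\xi|^2+\xi(X)^2/h .
\]
By \eqref{eq:a},
\begin{equation}\label{eq:ab}
|a(\xi,\xi')|\le Ch|\xi|_h|\xi'|_h\le C\sqrt h\,|\xi|_h|\xi'| .
\end{equation}
Our multiplier is the vector field
\[
\nu:=V-\frac{a(dh)}h=V-\frac{h_y}{h}\,\partial_y-s\,e(dh).
\]
It is chosen so that
\begin{equation}\label{eq:ds}
a(ds)=s\,\nu .
\end{equation}
By \eqref{eq:ab} and \eqref{eq:norm}, both $\nu v$ and $Vv$ are equal to $\partial_1v+O(\delta)|dv|_h$.

We also note that $(\partial_ia^{pq})\partial_p\partial_q=c_i^{pq}\partial_p\partial_q$, where
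\begin{equation}\label{eq:c}
\begin{gathered}
c_i^{pq}:=(\partial_ix)e^{pq}+x\,\partial_ie^{pq}+2(\partial_iX^p)X^q,\\
c_i^{pq}\xi_q=\delta_{i1}\xi_p+O(\sqrt r)|\xi|_h\qquad\text{on $\Omega$}.
\end{gathered}
\end{equation}
For an integer $k\ge1$, we set
\[
\omega:=\rho^{2k},\qquad \mu:=\frac12(\dv\nu+\nu\log\omega)-\frac1{4h}.
\]
From the formula for $\nu$, we have $\mu=\mu_0/(h(1-s^2))$, where $|\mu_0|\le C$, and each of $d\mu_0$, $ds$ and $d\log h$ has norm $|\cdot|_h$ at most $C/h$. Hence
\begin{equation}\label{eq:mu}
|\mu|\le C/\rho,\qquad |d(\omega\mu)|_h\le C\omega/(h\rho).
\end{equation}

\begin{Lemma}\label{lem:energy}
Let $j\ge4$ and $k\ge1$, and let $\delta$ be sufficiently small in terms of $j$, $k$ and the data. If $\psi$ is of class $H^{j+2}$ near $\overline\Omega$, then $v:=\nabla^j\psi$ satisfies
\begin{equation}\label{eq:energy}
\int\omega\,\langle\cM_j\psi,\nu v+\mu v\rangle\ge
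c\int\omega|dv|_h^2+\Bigl(j-\frac32\Bigr)\int\omega|\partial_1v|^2-C\int\omega\rho^{-2}|v|^2 .
\end{equation}
In particular, the $L^2$ norms on $\Omega$ satisfy
\begin{equation}\label{eq:apriori}
\bigl\|\rho^k|dv|_h\bigr\|\le C\bigl(\|\rho^k\cM_j\psi\|+\|\rho^{k-1}v\|\bigr).
\end{equation}
\end{Lemma}

\begin{proof}
We first consider one component of $v$. There are no boundary terms, because of the factor $\omega$, and integration by parts gives
\[
\int\omega\,\dv\bigl(a(dv)\bigr)(\nu v+\mu v)=\int\omega\,Q(dv)-\int v\,a\bigl(dv,d(\omega\mu)\bigr),
\]
where
\[
Q(\xi):=\frac12(\partial_\nu a)(\xi,\xi)+\frac{a(\xi,\xi)}{4h}-a\bigl(\xi,d(\xi(\nu))\bigr)-a(d\log\omega,\xi)\,\xi(\nu).
\]
Here $\partial_\nu$ differentiates the components in $(x,y,z)$, and $\xi$ is treated as a constant covector in these coordinates.

Since $\nu x=1+O(\delta)$ and $x\nu=O(\delta)$, we have $\partial_\nu a=e+O(\delta)$. As $x>-h$, the first two terms of $Q$ add up to at least
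\[
\frac14e(\xi,\xi)+\frac{\xi(X)^2}{4h}-C\delta|\xi|^2 .
\]
Using $|d(h_y/h)|\le C\delta^2/h$, $|ds|\le C/h$ and $|dh|\le4\delta\sqrt h$, we get
\[
|d(\xi(\nu))|\le C(1+\delta/\sqrt h)|\xi|_h .
\]
So the third term is $O(\delta)|\xi|_h^2$, by \eqref{eq:ab}. By \eqref{eq:ds}, the last term is
\[
\frac{8ks^2}{1-s^2}\,\xi(\nu)^2-\frac{2k}h\,a(dh,\xi)\,\xi(\nu)\ge-C\delta|\xi|_h^2 .
\]
Thus $Q(\xi)\ge(c-C\delta)|\xi|_h^2$. By \eqref{eq:L}, \eqref{eq:ab} and \eqref{eq:mu}, it follows that
\begin{equation}\label{eq:Lpos}
\int\omega\langle\cL v,\nu v+\mu v\rangle\ge(c-C\delta)\int\omega|dv|_h^2-\frac32\int\omega|\partial_1v|^2-C\int\frac\omega\rho|v||dv|_h .
\end{equation}

We next set $w:=\nabla^{j-1}\psi$. By \eqref{eq:c} and the symmetry of $v$ in its indices,
\[
\langle\cM_j\psi-\cL v,\nu v+\mu v\rangle=j\langle\Delta w,\partial_1^2w\rangle+O(\delta)|dv|_h^2+O(\rho^{-1})|v||dv|_h .
\]
We integrate by parts twice in the variables $u$. Since $|\nabla\omega|\le C\omega/\rho$, and the Jacobian of the change of coordinates is Lipschitz, we get
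\[
\int\omega\langle\Delta w,\partial_1^2w\rangle=\int\omega|\partial_1v|^2+O(1)\int\frac\omega\rho|v||dv| .
\]
Adding these terms to \eqref{eq:Lpos} and taking $\delta$ small, we obtain \eqref{eq:energy}. The estimate \eqref{eq:apriori} follows, since $|\nu v+\mu v|\le C(|dv|_h+|v|/\rho)$.
\end{proof}

As a first consequence, we get the following regularity result.

\begin{Prop}\label{prop:reg}
For each $N$, the solution $f$ is of class $C^N$ on a ball centered at $o$, whose radius depends only on $N$ and the data.
\end{Prop}

\begin{proof}
We take $\Omega=\Omega(\delta,\delta^2)$ with $\delta$ small. By the Sobolev embedding theorem, it suffices to show that $f\in H^j_{\rm loc}(\Omega)$ implies $f\in H^{j+1}_{\rm loc}(\Omega)$, for $4\le j\le N+n$.

Suppose that $f\in H^j_{\rm loc}(\Omega)$. In a product \eqref{eq:prod}, the factors of order at most $3$ are bounded. The others are derivatives of $\nabla^3f\in L^\infty\cap H^{j-3}_{\rm loc}$, of total order at most $j-3$. So $R_j\in L^2_{\rm loc}$ by the Gagliardo-Nirenberg inequalities \cite{N}. Approximating $f$ by smooth functions, we see that \eqref{eq:diff} holds in the sense of distributions.

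Let $r<\delta^2$ and $\Omega':=\Omega(\delta,r)$. These domains are relatively compact in $\Omega$ and exhaust it. We use the weight $\rho$ of $\Omega'$, and $k=1$. Take $\chi\in C^\infty_c(\Omega)$ equal to $1$ near $\overline{\Omega'}$, and $\tilde f\in H^j(\R^n)$ equal to $f$ near the support of $\chi$. We set
\[
\cM:=\chi\cM_j,\qquad G_\tau:=(1-\tau^2\Delta)^{-1},\qquad\psi:=G_\tau\tilde f,\qquad v:=\nabla^j\psi .
\]
Then $\cM\tilde f\in L^2$ and $\psi\in H^{j+2}$. The functions $v$, $\tau\nabla v$ and $\tau^2\nabla^2v$ are bounded in $L^2$ as $\tau\to0$. We have
\[
\cM\psi=G_\tau\cM\tilde f-\tau^2G_\tau[\Delta,\cM]\psi .
\]
The operator $\cM$ acts on $v$ as a second order operator with $C^2$ coefficients. So, up to terms which are bounded in $L^2$ as $\tau\to0$, the right-hand side is
\[
-2K_{ip}(\tilde c_i^{pq}\partial_qv),\qquad K_{ip}:=\tau^2G_\tau\partial_i\partial_p,\qquad \tilde c_i^{pq}:=\chi c_i^{pq}+(\partial_i\chi)a^{pq}.
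\]
The operators $K_{ip}$ are uniformly bounded on $L^2(du)$, and $\sum_pK_{pp}$ has norm at most $1$. Off the origin, their convolution kernels are $O(|u|^{-n}e^{-|u|/2\tau})$, so $[K_{ip},\rho]$ has norm $O(\tau)$. We may therefore move $\rho$ across $K_{ip}$, with errors bounded in $L^2$.

Now $K_{1p}\partial_pv=K_{pp}\partial_1v$, and on $\Omega'$ the Jacobian of the change of coordinates is constant up to a factor $1+O(\delta)$. Thus \eqref{eq:c} yields
\[
\|\rho\,\cM_j\psi\|\le2\|\rho\,\partial_1v\|+C\delta\bigl\|\rho|dv|_h\bigr\|+C',
\]
where $C'$ does not depend on $\tau$. We insert this into \eqref{eq:energy}. Since $j-\frac32>2$ and $\delta$ is small, $\|\rho|dv|_h\|$ remains bounded as $\tau\to0$. Hence $f\in H^{j+1}_{\rm loc}(\Omega')$.
\end{proof}

\section{An obstruction to type change in higher dimensions}\label{sec:obs}

We begin with the operator
\[
\cP:=\partial_y^2+x(\partial_x^2-1)-\tfrac12\partial_x
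\]
on $\R^2$, which is \eqref{eq:model} at frequency one in $z$.

\begin{Lemma}\label{lem:model}
Let $c,C>0$. Let $\alpha,\beta$ be real and $b$ complex, with $|\alpha|\le C$ and $c\le|\beta|,|b|\le C$. If $\Lambda$ is sufficiently large in terms of $c$ and $C$, then there is no function $W$ of class $H^5$ on the rectangle $\{|x|<c\Lambda,\ |y|<c\sqrt\Lambda\}$ whose $L^2$ norms satisfy
\begin{gather*}
\|\partial_x^iW\|\le C\Lambda^{7/4-i}\quad(0\le i\le5),\qquad\|\partial_yW\|\le C\Lambda^2,\\
\bigl\|\cP W-b\,\Lambda^{-11/2}xy\,e^{\mathrm i(\alpha x+\beta y^2)}\bigr\|\le C\Lambda^{-8}.
\end{gather*}
\end{Lemma}

\begin{proof}
Let $\hat Y(\xi,\eta):=\iint e^{-\mathrm i(x\xi+y\eta)}Y\,dx\,dy$. Then
\[
\widehat{\cP Y}=-\mathrm i\,\partial_\xi\bigl((1+\xi^2)\hat Y\bigr)-\bigl(\eta^2+\tfrac{\mathrm i}2\xi\bigr)\hat Y .
\]
The transposed equation is $(1+\xi^2)\partial_\xi\sigma=(\frac12\xi-\mathrm i\eta^2)\sigma$. It has the solution
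\[
\sigma:=(1+\xi^2)^{1/4}\,\eta\,e^{-\eta^2}\exp\Bigl(\mathrm i\eta^2\Bigl(\arctan\alpha-\arctan\xi+\frac1{4\beta}\Bigr)\Bigr).
\]
Take $\theta\in C_c^\infty((-2,2))$ equal to $1$ on $[-1,1]$, and set
\[
I(Y):=\iint\theta(\xi/\Lambda)\,\sigma\,\hat Y\,d\xi\,d\eta=\iint\zeta\,Y\,dx\,dy .
\]
The kernel $\zeta$ is a Schwartz function, and for every $p$,
\begin{equation}\label{eq:kernel}
\|\zeta\|_{L^2}=O(\Lambda),\qquad|\zeta|\le C_p\Lambda^{3/2}(1+|x|+|y|)^{-p}.
\end{equation}

Suppose that $W$ exists. Take a cut-off function $\chi=\chi_0(x/\Lambda,y/\sqrt\Lambda)$, which is supported in the rectangle and is equal to $1$ on the rectangle of half the size. In $I(\cP(\chi W))$, only the term containing $\theta'$ survives integration by parts in $\xi$. So
\[
|I(\cP(\chi W))|=O\bigl(\Lambda^{2}\cdot\Lambda^{-5}\|\partial_x^5(\chi W)\|\bigr)=O(\Lambda^{-25/4}).
\]
On the other hand, set $Y_0:=xy\,e^{\mathrm i(\alpha x+\beta y^2)}$. By \eqref{eq:kernel}, the contributions of $[\cP,\chi]W$ and $(1-\chi)Y_0$ to $I$ decay faster than any power of $\Lambda$. Hence
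\[
I(\cP(\chi W))=b\,\Lambda^{-11/2}I(Y_0)+O(\Lambda^{-7}),
\]
and we conclude that $I(Y_0)=O(\Lambda^{-3/4})$.

The Fourier transform of $y\,e^{\mathrm i\beta y^2}$ is a non-zero multiple of $\eta\,e^{-\mathrm i\eta^2/4\beta}$. Pairing with the Fourier transform of $x\,e^{\mathrm i\alpha x}$ is the evaluation of $-2\pi\mathrm i\,\partial_\xi$ at $\xi=\alpha$. So, for $\Lambda>|\alpha|$,
\[
I(Y_0)=c(\alpha,\beta)\int\bigl(\tfrac12\alpha-\mathrm i\eta^2\bigr)\eta^2e^{-\eta^2}d\eta,
\]
where $|c(\alpha,\beta)|$ is bounded from below. The imaginary part of the integral is a non-zero constant. This is a contradiction.
\end{proof}

In the rest of this section, $n\ge3$ and $P:=2n+3$. We fix a chart, a ball $U$ in the $u$-space, a compact set $K=[t_0,t_1]\times\overline U$ in the chart, a polynomial $\ell(u)$, and an integer $m\ge1$.

\begin{Def}\label{def:adm}
A pair $(f,o)$ is {\it admissible for $\phi$} if
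\begin{enumerate}
\item $f$ solves \eqref{eq:A} on $U$, its graph lies in $K$, and $\|f\|_{C^{P+1}(U)}\le m$,
\item $o\in U$ has distance at least $1/m$ from $\partial U$, and at $o$,
\[
B=X\ell=0,\qquad|XX\ell|\ge1/m,\qquad|dB\wedge d\ell|\ge1/m .
\]
\end{enumerate}
\end{Def}

For an integer $N\ge P+9$ and a large number $\Lambda$, we set
\begin{equation}\label{eq:par}
\lambda:=\Lambda^{21},\qquad r:=\Lambda^{-20},\qquad\epsilon:=r^{P-N-3/2}\lambda^{-N-1}=\Lambda^{9-20P-N}.
\end{equation}
Note that $\lambda r=\Lambda$ and $\epsilon\lambda^P\le1$.

\begin{Prop}\label{prop:no}
Let $N\ge P+9$ and $m'>0$. If $\Lambda$ is sufficiently large, then no function
\[
\phi=\phi_0+\epsilon\cos(\lambda\ell)\quad\text{near $K$},\qquad\|\phi_0\|_{C^{N+1}(K)}<m',
\]
has an admissible pair.
\end{Prop}

\begin{proof}
Suppose that $(f,o)$ is admissible. In this proof, constants do not depend on $\Lambda$, $\phi_0$, $f$ or $o$. The data of Section~\ref{sec:eq} are bounded uniformly. By Proposition~\ref{prop:reg}, $f$ is of class $C^{N+2}$ on a ball of fixed radius about $o$.

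\medskip\noindent
{\it Step 1: Coordinates.}
We take $\Pi:=\{X\ell=0\}$, which is transversal to $X$. Both $d\ell$ and $dB$ annihilate $X$ at $o$, so they are independent on $\Pi$. We may therefore choose $z_1$ so that $\ell=\ell(o)+\kappa(z_1+\alpha x)$ on $\Pi$. Here $\kappa>0$ and $\alpha$ are determined by
\begin{equation}\label{eq:z1}
e(dx,dz_1)=0,\qquad e(dz_1,dz_1)=1\qquad\text{at $o$}.
\end{equation}
The change of coordinates is bounded in $C^P$. Since $\ell_y=0$ on $\Pi$,
\begin{equation}\label{eq:phase}
\ell=\ell(o)+\kappa(z_1+\alpha x+\beta y^2)+O\bigl(y^2(|x|+|y|+|z|)\bigr),
\end{equation}
where $2\kappa\beta=XX\ell(o)$. The numbers $\alpha$, $\kappa^{\pm1}$ and $\beta^{\pm1}$ are bounded.

We fix $\delta$ so that Lemma~\ref{lem:energy} holds for $P<j\le N$ and $k=j-P$, and we let constants depend on $\delta$. We work on $\Omega=\Omega(\delta,r)$, with $r$ as in \eqref{eq:par}.

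Let $A_0$ be the expression $A$ for $\phi_0$. Then \eqref{eq:A} reads
\[
A_0+\epsilon\lambda\sin(\lambda\ell)\,G=0,\qquad G:=nB\,d\ell(\n).
\]
By Lemma~\ref{lem:X}, $d\ell(\n)$ is a non-zero multiple of $X\ell$ on $\{x=0\}$. So, on $\Omega$,
\begin{equation}\label{eq:G}
G=b_0\,xy+O(r^2),\qquad G=O(r^{3/2}),\qquad\nabla G=O(r^{1/2}),
\end{equation}
where $b_0^{\pm1}$ is bounded. For $P<j\le N$, we write \eqref{eq:diff} as
\begin{equation}\label{eq:split}
\cM_jf+S_j+R_j'=0 .
\end{equation}
Here $S_j$ collects the terms $\epsilon\lambda\,\nabla^{j-i}(\sin\lambda\ell)\,\nabla^iG$ of the Leibniz rule with $0\le i\le j-P$. Since $\epsilon\lambda^P\le1$, the remainder $R_j'$ is a sum of products \eqref{eq:prod} with bounded coefficients.

\medskip\noindent
{\it Step 2: Estimates on $\Omega$.}
Let $\langle\!\langle\cdot\rangle\!\rangle$ denote the $L^2$ norm on $\Omega$ divided by the square root of the volume of $\Omega$. We set
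\[
E_P:=\langle\!\langle\nabla^{P+1}f\rangle\!\rangle,\qquad E_j:=\langle\!\langle\rho^{j-P}|d\nabla^jf|_h\rangle\!\rangle\quad(P<j\le N).
\]
We claim that
\begin{equation}\label{eq:E}
E_j\le C\qquad(P\le j\le N).
\end{equation}
This holds for $j=P$. Suppose that it holds up to $j-1$. Then
\begin{equation}\label{eq:sup}
|\nabla^if|\le C\rho^{-\max(i-3,0)}\qquad(i\le j-n).
\end{equation}
Indeed, this is clear for $i\le P+1$. Otherwise, we use the Sobolev inequality on the ball of radius $c\rho$ about the given point, on which $\rho$ varies by a bounded factor. It gives
\[
|\nabla^if|\le C\sum_{p=0}^n\rho^{p-n/2}\rho^{P+1-i-p}E_{i+p-1}\le C\rho^{3-i}.
\]

Consider a product \eqref{eq:prod}, and let $i$ be the highest order of its factors. The other factors have order at most $(j+3)/2\le j-n$. By \eqref{eq:sup}, their product is $O(\rho^{i-j})$. If $i>P$, we use $E_{i-1}\le C$ for the highest factor. If $i\le P$, all factors are bounded. Since $\rho\le r$, both cases give
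\begin{equation}\label{eq:R}
\langle\!\langle\rho^{j-P}R_j'\rangle\!\rangle\le Cr .
\end{equation}
For $2\le i\le j-P$, \eqref{eq:sup} also gives $\nabla^iG=O(\rho^{2-i})$. As $\lambda^{-1}\le r$, the term of $S_j$ with such an index $i$ satisfies
\begin{equation}\label{eq:Shigh}
\rho^{j-P}\bigl|\epsilon\lambda\,\nabla^{j-i}(\sin\lambda\ell)\,\nabla^iG\bigr|\le Cr^{j-P}\epsilon\lambda^{j+1}r^2 .
\end{equation}
Using \eqref{eq:G} for $i=0,1$, we get
\[
\rho^{j-P}|S_j|\le Cr^{j-P}\epsilon\lambda^{j+1}r^{3/2}=C\Lambda^{j-N}\le C .
\]
Now \eqref{eq:apriori} and \eqref{eq:split} yield $E_j\le C(1+E_{j-1})$, which proves \eqref{eq:E}.

\medskip\noindent
{\it Step 3: Reduction to the model.}
Let $j:=N-4$. Take a bounded vector $Z$, constant in the coordinates $u$, with $Zx=0$ and $Z\ell=1$ at $o$. We set
\[
w:=r^{j-P}Z^jf .
\]
For small $c>0$, we have $\rho\ge cr$ on the box $\{|x|<cr,\ |y|<c\sqrt r,\ |z|<c\sqrt r\}$. In this step, $O(\cdot)$ refers to the normalized $L^2$ norm on this box. By \eqref{eq:E},
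\begin{equation}\label{eq:w}
\nabla^iw=O(r^{1-i})\quad(0\le i\le5),\qquad\partial_y\nabla^iw=O(r^{1/2-i})\quad(i=0,1).
\end{equation}
The same bounds hold for derivatives in $(x,y,z)$.

We contract \eqref{eq:split} with $Z$ in all indices and multiply by $r^{j-P}$. Since $du^1(Z)=0$, \eqref{eq:c} and \eqref{eq:E} show that the first term is $\cL w+O(\sqrt r)$. The last term is $O(r)$, by \eqref{eq:R}.

In the middle term, we have $r^{j-P}\epsilon\lambda^{j+1}=\Lambda^{-4}r^{-3/2}$. The terms with $i\ge2$ contribute $O(\sqrt r)$, by \eqref{eq:Shigh}. So does the term with $i=1$, because $ZB=O(\sqrt r)$ and hence $ZG=O(r)$. For $i=0$, we use \eqref{eq:G} and \eqref{eq:phase}. Writing $\lambda_1:=\kappa\lambda$, we obtain
\begin{equation}\label{eq:Lw}
\cL w=-b_0\Lambda^{-4}r^{-3/2}xy\,\sin\bigl(\lambda_1(z_1+\alpha x+\beta y^2)+\theta_0\bigr)+O(\Lambda\sqrt r),
\end{equation}
for a real constant $\theta_0$.

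By \eqref{eq:L} and \eqref{eq:w}, in the coordinates $(x,y,z)$,
\[
\cL w=w_{yy}+x\,e^{pq}(o)\,w_{pq}-\tfrac12e^{xq}(o)\,w_q+O(\sqrt r),
\]
where $p,q$ run only over $x$ and $z$. The terms involving $y$ which we have omitted are $O(\sqrt r)$, by the second bound in \eqref{eq:w}.

Take $\chi\in C_c^\infty(\{|z|<c\})$ with integral $1$. We multiply \eqref{eq:Lw} by
\[
r^{-(n-2)/2}e^{-\mathrm i\lambda_1z_1}\chi(z/\sqrt r),
\]
and integrate by parts in $z$. The terms in which a derivative falls on $\chi$ are $O(\Lambda\sqrt r)$, by \eqref{eq:w}. On the right-hand side, the part of the sine with frequency $-\lambda_1$ contributes $O(\sqrt r)$. Thus, by \eqref{eq:z1}, the function
\[
W(x,y):=\lambda_1r^{-(n-2)/2}\int e^{-\mathrm i\lambda_1z_1}\chi\Bigl(\frac z{\sqrt r}\Bigr)\,w\Bigl(\frac x{\lambda_1},\frac y{\sqrt{\lambda_1}},z\Bigr)dz
\]
satisfies
\[
\cP W=b\,\Lambda^{-11/2}xy\,e^{\mathrm i(\alpha x+\beta y^2)}+O(\Lambda^{-9}),
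\]
where $b^{\pm1}$ is bounded. The error is measured in the normalized $L^2$ norm on a rectangle $\{|x|<c'\Lambda,\ |y|<c'\sqrt\Lambda\}$. In the same norm, \eqref{eq:w} gives $\partial_x^iW=O(\Lambda^{1-i})$ for $i\le5$, and $\partial_yW=O(\Lambda^{1/2})$. The rectangle has area $O(\Lambda^{3/2})$. So $W$ has all the properties excluded by Lemma~\ref{lem:model}.
\end{proof}

We can now prove the main theorem.

\begin{proof}[Proof of Theorem \ref{thm:main}]
We fix a countable atlas which is closed under permutations of the coordinates, so that each hypersurface is locally a graph in one of its charts. We consider the countably many choices of a chart and of $K$, $\ell$, $m$, where $K$ and $\ell$ are given by rational numbers. For each choice, let $\mathcal B$ be the set of all $\phi\in C^\infty(M)$ having an admissible pair.

Suppose that $(M,e^{2\phi}g)$ contains a $C^4$ hypersurface of zero mean curvature with a non-degenerate light-like point $o'$. Near $o'$ it is the graph of a function $f$, which is of class $C^{P+1}$ by Proposition~\ref{prop:reg}. Since $n\ge3$, there is a covector at $o'$ which annihilates $X$ and is independent of $dB$. So there is a quadratic polynomial $\ell$ with
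\[
X\ell=0,\qquad XX\ell\ne0,\qquad dB\wedge d\ell\ne0\qquad\text{at $o'$}.
\]
The integral curve of $X$ through $o'$ lies in $\{B=0\}$, and $X\ell$ has a simple zero on it. If we replace $\ell$ by a close rational polynomial, these conditions still hold at a nearby point $o$ of the curve. Hence $\phi$ belongs to one of the sets $\mathcal B$.

It remains to show that each $\mathcal B$ is nowhere dense. Let $\phi_*\in C^\infty(M)$, and take a function $\chi$ with compact support in the chart which is equal to $1$ near $K$. Given a neighborhood of $\phi_*$, there is an integer $k\ge P$ such that the neighborhood contains $\phi_*+\chi\psi$ whenever $\psi$ is sufficiently small in $C^k$ on the support of $\chi$. We take $N:=21k$ and $m'>\|\phi_*\|_{C^{N+1}(K)}$. By \eqref{eq:par}, $\epsilon\lambda^k\to0$ as $\Lambda\to\infty$. So, for large $\Lambda$, the open set
\[
\bigl\{\phi_0+\chi\,\epsilon\cos(\lambda\ell)\ ;\ \|\phi_0\|_{C^{N+1}(K)}<m'\bigr\}
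\]
meets the given neighborhood. By Proposition~\ref{prop:no}, it does not meet $\mathcal B$. We let $\mathcal G$ be the complement of the union of the closures of the sets $\mathcal B$.
\end{proof}

By \cite[Theorem E]{UY}, a $C^4$ hypersurface of zero mean curvature contains a light-like geodesic segment through each of its degenerate light-like points. For a generic metric, the word `degenerate' can be dropped:

\begin{Cor}\label{cor:line}
Let $n\ge3$ and $\phi\in\mathcal G$. Then each light-like point of a $C^4$ hypersurface of zero mean curvature in $(M,e^{2\phi}g)$ lies on a light-like geodesic segment contained in the hypersurface.
\end{Cor}

\begin{Exa}[Static conformally flat space-times]
The perturbations used above depend only on $u$. So the proof also applies within the class of metrics $e^{2\phi(u)}(-dt^2+|du|^2)$ on $\R^{n+1}$, in which every hypersurface is a graph over the $u$-space near a light-like point. Thus, for $n\ge3$ and for $\phi$ in a residual subset of $C^\infty(\R^n)$, the equation
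\[
(1-|\nabla f|^2)(\Delta f+n\nabla\phi\cdot\nabla f)+f_pf_qf_{pq}=0
\]
has no local $C^4$ solution for which $1-|\nabla f|^2$ has a simple zero. For every real analytic $\phi$, it has such solutions near each point, by \cite{UY}.
\end{Exa}

\section{Existence of type change in dimension three}\label{sec:three}

When $n=2$, there is no variable $z$, and conformal coordinates are available. We construct the space-like side first. It determines the curve of type change, which then serves as initial data for the time-like side.

\begin{proof}[Proof of Theorem \ref{thm:three}]
We take coordinates centered at $o$ such that $g(o)$ is the metric $\langle\,,\rangle$ of signature $(-++)$ and $L=(1,1,0)$. The metric $g^\epsilon(p):=g(\epsilon p)$ is homothetic to $g$ for $\epsilon>0$. It depends smoothly on $\epsilon$, and $g^0=\langle\,,\rangle$. So it suffices to find the surface for $g^\epsilon$ with some $\epsilon>0$. Let $\Gamma^\epsilon$ denote the Christoffel symbols of $g^\epsilon$, and $D$ its connection.

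We work on the closed unit disk, with coordinate $\zeta=u+\mathrm iv$. We set
\[
\gamma_0(\zeta):=\Bigl(\zeta+\frac{\zeta^3}3,\ \zeta-\frac{\zeta^3}3,\ \zeta^2\Bigr),\qquad L':=(1,-1,0).
\]
Then $\langle\gamma_0',\gamma_0'\rangle=\langle L',L'\rangle=0$ and $\langle\gamma_0',L'\rangle=-2$. Let $\mathcal H_i$ be the real Banach space of $C^{i,1/2}$ functions on the disk which are holomorphic in the interior and real on the real axis. For a $C^{0,1/2}$ map $\sigma$ into $\R^3$ which is even in $v$, let $\mathcal K\sigma$ be the solution of the Dirichlet problem $\Delta\psi=\sigma$ with zero boundary values, minus its affine Taylor polynomial at $0$. For $k\in\mathcal H_2$ with $k(0)=0$, the map
\[
\Phi:=\operatorname{Re}(\gamma_0+kL')+\mathcal K\sigma
\]
is even in $v$. It is harmonic for $g^\epsilon$ if and only if
\[
\sigma+\Gamma^\epsilon(\Phi)(\Phi_u,\Phi_u)+\Gamma^\epsilon(\Phi)(\Phi_v,\Phi_v)=0 .
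\]
Since $\Gamma^0=0$, the implicit function theorem gives a $C^1$ family of solutions $\sigma(\epsilon,k)$ for small $(\epsilon,k)$, with $\sigma(0,k)=0$.

As $\Phi$ is harmonic and even, the function $Q(\epsilon,k):=g^\epsilon(\Phi_\zeta,\Phi_\zeta)$ belongs to $\mathcal H_1$. We have $Q(0,k)=-k'$. A second application of the implicit function theorem gives $k=k(\epsilon)$ with $Q=0$. At $\zeta=0$, this forces $k'(0)=0$, so $\Phi(0)=0$ and $\Phi_u(0)=L$. We fix a small $\epsilon>0$. By elliptic regularity, $\Phi$ is smooth in the open disk.

Since $\Phi_v(u,0)=0$ and $Q=0$, the curve $\gamma(u):=\Phi(u,0)$ is null. Its acceleration $D_u\gamma'$ at $0$ is close to $(0,0,2)$, and so is space-like. We next solve, near the origin, the semilinear wave equation
\[
D_u\Psi_u-D_v\Psi_v=0,\qquad\Psi(u,0)=\gamma(u),\qquad\Psi_v(u,0)=0 .
\]
The solution is smooth, and it is even in $v$ by uniqueness. The squared length of $\Psi_u\pm\Psi_v$ is constant in the direction $\partial_u\mp\partial_v$ and vanishes at $v=0$. So it vanishes identically.

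By Whitney's theorem on even functions \cite{W}, we can write
\[
\Phi(u,v)=F_+(u,v^2),\qquad\Psi(u,v)=F_-(u,-v^2),
\]
where $F_\pm(u,w)$ is smooth on $\pm w\ge0$. Both maps satisfy the same equations
\begin{gather}
D_uF_u+4w\,D_wF_w+2F_w=0,\label{eq:fold}\\
g^\epsilon(F_u,F_w)=0,\qquad g^\epsilon(F_u,F_u)=4w\,g^\epsilon(F_w,F_w).\label{eq:conf}
\end{gather}
Differentiating \eqref{eq:fold} $i$ times in $w$ at $w=0$, we can express $(4i+2)\partial_w^{i+1}F$ in terms of the functions $\partial_w^pF(u,0)$ $(p\le i)$ and their $u$-derivatives. So $F_+$ and $F_-$ have the same derivatives of all orders along $w=0$, and together they form a smooth map $F$.

Since $F_w(u,0)=-\frac12D_u\gamma'$ is space-like and $\gamma'$ is light-like, $F$ is an immersion near the origin. By \eqref{eq:conf},
\[
B=4w\,g^\epsilon(F_w,F_w)^2,
\]
so $w=0$ consists of non-degenerate light-like points. Finally, by \eqref{eq:conf} and \eqref{eq:fold}, the vector
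\[
a^{pq}D_pF_q=g^\epsilon(F_w,F_w)(D_uF_u+4w\,D_wF_w)=-2g^\epsilon(F_w,F_w)\,F_w
\]
is tangent to the surface. Hence $F$ has zero mean curvature.
\end{proof}

\end{document}
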